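\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\lambda_p}
\newcommand{\Lb}{\overline\lambda_p}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Bb}{\overline B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\refname}{Bibliography}

\title{Isoperimetric inequalities for nonlocal operators with advection:\\ symmetrization by mean width}
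\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp rearrangement inequality for the generalized principal eigenvalue of a nonlocal operator with a drift, in every dimension. It covers dispersal operators, the fractional Laplacians of all orders and their sums with the Laplacian. The domain, the drift and the potential are only assumed to be bounded. The symmetrization preserves mean width instead of volume. In particular, among planar domains of given perimeter, or domains of given diameter in any dimension, and among drifts of given maximal speed, the eigenvalue is smallest for the ball with the inward radial drift. This is a nonlocal counterpart of the inequality of Hamel, Nadirashvili and Russ. We also obtain a stability estimate and a comparison theorem of Talenti type. The use of mean width is forced: Schwarz symmetrization of the potential fails for every radially decreasing jump kernel in dimension at least two, and for integrable kernels a level set cannot in general be replaced by any ball of smaller mean width. No Rayleigh quotient or eigenfunction is used. The proof symmetrizes adjoint measures through their concentration on sets of given mean width.
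\end{abstract}

\tableofcontents

\section{Definitions and main results}

We look for the habitat, the current and the distribution of resources which minimize the principal eigenvalue of a nonlocal operator with advection. We ask which rearrangement of the data lowers the eigenvalue, when it lowers it strictly, and whether a more economical rearrangement would do.

For the Laplacian these questions are answered by rearrangements which preserve volume. The comparison theorem of Talenti \cite{Ta} was extended to equations with first-order and zeroth-order terms by Alvino, Lions and Trombetti \cite{ALT}. Hamel, Nadirashvili and Russ \cite{HNR} proved a Faber--Krahn inequality with drift: at fixed volume, and under the constraint $|q|\le\tau$, the principal eigenvalue of $\Delta+q\cdot\nabla$ is smallest for the ball with $q=-\tau x/|x|$. Potentials are rearranged in \cite[Theorem~2.1]{HNR}.

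Schwarz symmetrization also applies to nonlocal operators without a variable drift. See \cite{BM} for L\'evy processes, \cite{SVV,FV} for the fractional Laplacian and \cite{FPV} for general symmetric kernels.

For nonlocal operators with a drift, the eigenvalue is defined through positive supersolutions, following \cite{BNV,BCV}. Coville and Hamel \cite[Proposition~1.1 and Theorems~1.2,~1.4]{CH} treated drifts of fixed sign in one dimension; see also \cite{TZ}. In that setting Vo \cite[Theorems~1.3,~1.9 and~1.12]{Vo} found the limits of small and large dispersal range, and singled out the lack of a variational formula as the main obstacle. Sign-changing drifts on the circle are studied in \cite{DGL}, and existence of an eigenfunction on compact manifolds in \cite[Theorem~A]{LZZ}. We have found no sharp isoperimetric inequality for a general drift in this literature.

There is a geometric reason for this. In the level-set method the drift contributes the perimeter of a level set, with the unfavorable sign. For the Laplacian, the diffusive flux through the level set grows with the perimeter and compensates. A nonlocal flux hardly detects a fine corrugation, and the compensation is lost. We therefore measure sets by their mean width. A current of speed at most $\tau$ increases the mean width of any set at a rate at most $2\tau$, however rough the set is. We show that the jumps and the potential are compatible with this measure of size as well.

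Let $N\ge1$ and let $B_\rho$ be the open ball of radius $\rho$ centered at the origin. Put $e(x)=x/|x|$ and $e(0)=0$. We call a function \emph{radially decreasing} if it is a nonincreasing function of $|x|$, and we denote its profile by the same letter. Let
\[
\cL\phi(x)=\kappa\Delta\phi(x)+\frac12\int_{\R^N}\big(\phi(x+z)+\phi(x-z)-2\phi(x)\big)j(z)\,dz,
\]
where $\kappa\ge0$ and $j\ge0$ is radially decreasing with $\int\min\{1,|z|^2\}j(z)\,dz<\infty$. This includes $\cL=-(-\Delta)^s$ for $0<s\le1$, and $\cL=0$. When $\kappa=0$ and $j\in L^1(\R^N)$ we speak of the \emph{dispersal case}. On a nonempty bounded open set $\Omega\subset\R^N$ we consider
\[
\cA\phi=\cL\phi+J*\phi+q\cdot\nabla\phi+a\phi .
\]
Here $J\ge0$ has compact support, $q$ and $a$ are defined on $\Ob$, and all three are bounded Borel functions. No symmetry is required of $J$. The operator of \cite{Vo} corresponds to $N=1$ and $\cL=0$, with the loss term included in $a$.

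Let $\Lp(\cA,\Omega)$ be the supremum of the numbers $\lambda$ such that $\cA\phi+\lambda\phi\le0$ in $\Omega$ for some positive $\phi\in C^2(\Omega)$, extended by zero. In the dispersal case we allow $\phi\in C^1(\Omega)$, as in \cite{Vo}. Since $\cA$ may be degenerate, we also use supersolutions which extend across the boundary, as in \cite{BCPR}. Let $\cT$ be the set of positive functions in $C^2(\R^N)$ which are constant outside a compact set, and put
\[
\Lb(\cA,\Omega)=\sup\{\lambda\in\R:\ \exists\phi\in\cT,\ \cA\phi+\lambda\phi\le0\ \hbox{in }\Ob\}.
\]
Replacing $\phi$ by $\phi\one_\Omega$ shows that $\Lp\ge\Lb$.

For a nonempty bounded set $E$, let $h_E(\omega)=\sup_{x\in E}x\cdot\omega$ and
\[
r(E)=\frac1{|S^{N-1}|}\int_{S^{N-1}}h_E(\omega)\,d\omega,\qquad E^\sharp=\{x:|x|\le r(E)\}.
\]
Thus $2r(E)$ is the mean width of $E$. We set $r(\emptyset)=-\infty$ and $\emptyset^\sharp=\emptyset$. Functions are rearranged level by level:
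\[
a^\sharp(\rho)=\sup\{t\in\R:r(\{a\ge t\})\ge\rho\},\qquad
J^\sharp(\rho)=\sup\{t>0:r(\{J\ge t\})\ge\rho\},
\]
where an empty supremum means $\inf a$ and $0$, respectively. These profiles are nonincreasing and left-continuous.

Fix a radius $R\ge r(\Omega)$, and a bounded, nondecreasing, right-continuous function $\tau\ge0$ on $[0,\infty)$ such that
\begin{equation}\label{eq:tau}
r(q(E))\le\tau(r(E))\qquad\hbox{for every nonempty }E\subset\Ob .
\end{equation}
One may always take the constant $\tau=\sup|q|$, or the smaller constant $r(q(\Ob))$. If $q$ is $\ell$-Lipschitz, the Sudakov--Fernique inequality \cite[Section~7.2]{Ve} allows $\tau(\rho)=\min\{\ell\rho,\sup|q|\}$. The symmetrized operator and its principal value are
\[
\cA^\sharp\phi=\cL\phi+J^\sharp*\phi-\tau(|x|)\,e\cdot\nabla\phi+a^\sharp\phi,\qquad
\Lambda=\Lb(\cA^\sharp,B_R).
\]
Finally, put $j_0=\lim_{\rho\downarrow2R}j(\rho)$. This number is positive for the fractional Laplacian and for Gaussian and Laplace kernels.

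\begin{theorem}\label{thm:main}
\textup{(i)} One has
\[
\Lp(\cA,\Omega)\ge\Lb(\cA,\Omega)\ge\Lambda .
\]

\textup{(ii)} Assume that $\tau$ is a positive constant and that $j_0>0$. There is $c>0$, depending only on $R$ and $\cA^\sharp$, such that
\[
\Lb(\cA,\Omega)\ge\Lambda+c\,\big(|B_R|-|\Ob|\big)^\gamma,
\]
with $\gamma=1$ in the dispersal case and $\gamma=3$ otherwise. In particular, $\Lb(\cA,\Omega)=\Lambda$ only if $\Ob$ is a ball of radius $R$.

\textup{(iii)} In the dispersal case, assume that $\tau$ is constant and that $a^\sharp$ is continuous on $\Bb_R$. Then $\Lp(\cA^\sharp,B_R)=\Lambda$. Moreover, $\Lambda$ is the infimum of the values of $\Lp$ obtained when $-\tau e$ is replaced by a smooth drift bounded by $\tau$.
\end{theorem}

Part (iii) shows that the inequality is sharp for the eigenvalue of \cite{Vo}, even within the class of smooth drifts. Outside the dispersal case, one may cut off a supersolution near $\partial B_R$ and add a small constant. This gives $\Lp(\cA^\sharp,B_R)\le\Lb(\cA^\sharp,B_{R'})$ for $R'<R$, so the two eigenvalues of $\cA^\sharp$ agree on all balls $B_R$ with at most countably many exceptions.

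\begin{corollary}\label{cor:iso}
Let $R>0$ and $\tau\ge0$ be constants and let $|q|\le\tau$. Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $\Omega$ has mean width at most $2R$;
\item[\textup{(b)}] $\Omega$ has diameter at most $2R$;
\item[\textup{(c)}] $N=2$ and $\Omega$ is a connected Lipschitz domain of perimeter at most $2\pi R$.
\end{enumerate}
Then
\[
\Lb(\cL+q\cdot\nabla,\Omega)\ge\Lb(\cL-\tau e\cdot\nabla,B_R).
\]
If $\tau>0$ and $j_0>0$, equality implies that $\Ob$ is a ball of radius $R$. In the dispersal case the same holds with $\Lp$ on both sides.
\end{corollary}

\begin{proof}
No width exceeds the diameter, so (b) implies (a). Under (c), the projection of $\Omega$ on a line is an open interval, and the perpendicular through each of its points meets $\partial\Omega$ at least twice. By the Cauchy--Crofton formula, $2\pi r(\Omega)$ is at most the perimeter. Thus $r(\Omega)\le R$ in all cases, and Theorem~\ref{thm:main} applies with $J=0$ and $a=0$.
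\end{proof}

The same method compares solutions of inhomogeneous equations. All measures below are nonnegative, finite and compactly supported, and $|\nu|$ is the mass of $\nu$. Put
\[
M_\nu(\rho)=\sup\{\nu(F):F\hbox{ compact},\ r(F)\le\rho\},\qquad\rho\ge0,
\]
and let $\nu^\sharp$ be the rotation-invariant measure with $\nu^\sharp(\Bb_\rho)=M_\nu(\rho)$. Let $f\ge0$ on $\Ob$ and $g\ge0$ on $\Bb_R$ be bounded and upper semicontinuous, with $g$ radially decreasing. We write $f\prec g$ if
\[
\int f\,d\nu\le\int g\,d\nu^\sharp\qquad\hbox{for every measure $\nu$ on }\Ob .
\]
By Lemma~\ref{lem:measure}, $f\prec f^\sharp$ always holds. The upper Perron solutions with sources $f$ and $g$ are
\[
u=\inf\{\phi\in\cT:\cA\phi+f\le0\hbox{ in }\Ob\},\qquad
v=\inf\{\phi\in\cT:\cA^\sharp\phi+g\le0\hbox{ in }\Bb_R\}.
\]

\begin{theorem}\label{thm:talenti}
Assume $\Lambda>0$ and $f\prec g$. Then $v$ is radially decreasing on $\Bb_R$ and $u\prec v$. In particular,
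\[
\sup_{\Ob}u\le v(0),\qquad\int_Eu\le\int_{E^*}v
\]
for every Borel set $E\subset\Ob$, where $E^*$ is the centered ball of volume $|E|$. Hence $\|u\|_{L^p(\Omega)}\le\|v\|_{L^p(B_R)}$ for $1\le p\le\infty$.
\end{theorem}

The hypothesis and the conclusion involve the same relation, so the theorem can be iterated and applies to all powers of the resolvent.

We next show that the mean width cannot be replaced by a smaller measure of size. We denote by $a^*$ the Schwarz rearrangement of $a$.

\begin{theorem}\label{thm:optimal}
Assume that $j$ does not vanish almost everywhere, and let $R>0$.

\textup{(i)} Consider the dispersal case, with the profile of $j$ continuous at $R$. Let $K$ be any compact set and let $0\le\rho<r(K)$. For every small $\eps>0$ and all sufficiently large $\tau$, there is a drift with $|q|\le\tau$ such that
\[
\Lp(\cL+q\cdot\nabla+\tau\one_{\eps K},B_R)<\Lb(\cL-\tau e\cdot\nabla+\tau\one_{\Bb_{\eps\rho}},B_R).
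\]

\textup{(ii)} Let $N\ge2$, with $\kappa\ge0$ arbitrary and $j$ not necessarily integrable. For all sufficiently large $\tau$, there are $q,a\in C^\infty$ with $|q|\le\tau$ such that
\[
\Lp(\cL+q\cdot\nabla+a,B_R)<\Lb(\cL-\tau e\cdot\nabla+a^*,B_R).
\]
\end{theorem}

For $\rho=r(K)$, Theorem~\ref{thm:main} gives the inequality opposite to (i). Consider the rules which replace each level set of the potential by a ball and commute with dilations. For dispersal operators, $K\mapsto K^\sharp$ is therefore the smallest such rule which never increases the principal value. This applies to the rescaled operators of \cite{Vo} with a radially decreasing kernel, at every positive dispersal range.

One question is left open. When $a$ is constant and $J=0$, we do not know whether Corollary~\ref{cor:iso} holds under the weaker constraint $|\Ob|\le|B_R|$. By Theorem~\ref{thm:optimal}(ii), this cannot follow from a Schwarz rearrangement principle which includes potentials.

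Rearrangements preserving a quermassintegral go back to Tso \cite{Tso}; see also \cite{BCF}. The closest earlier work is that of Salani \cite{Sa}, who obtained mean width comparisons for local elliptic equations in convex domains by taking Minkowski combinations of rotated solutions. Like him, we rely on Hadwiger's rotation means. We apply them only to the convolution of two indicator functions, so no convexity of the domain, the kernel or the solution is needed. The passage from supersolutions to measures is a duality of Donsker--Varadhan type \cite{DV}. Letting the operator act on sets through the level sets of a convolution is reminiscent of the evolving sets of Morris and Peres \cite{MP}. The main new step is Proposition~\ref{prop:adjoint}, which shows that $\mu\mapsto\mu^\sharp$ preserves the adjoint inequality.

\textbf{Plan of the paper.} Section~2 contains the geometric inequalities, and Section~3 the reduction to monotone supersolutions in the ball. Section~4 symmetrizes the adjoint inequality. Theorems~\ref{thm:main} and~\ref{thm:talenti} are proved in Section~5, and Theorem~\ref{thm:optimal} in Section~6.

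\section{Preliminary properties of the rearrangement}

We use the following classical facts \cite{Sch}. The functional $r$ depends only on the closed convex hull. It is monotone, invariant under isometries and continuous for the Hausdorff distance, and $r(E+tF)=r(E)+t\,r(F)$ for $t\ge0$. For nonempty compact convex sets, the Brunn--Minkowski inequality gives
\begin{equation}\label{eq:BM}
\Big|\frac1n\sum_{i=1}^nC_i\Big|\ge\min_i|C_i| .
\end{equation}
Urysohn's inequality states that $|F|\le|F^\sharp|$ for compact $F$; when $|F|>0$, equality holds only for balls. Recall also that the convolution of two nonnegative radially decreasing functions is radially decreasing.

\begin{lemma}\label{lem:measure}
Let $\nu\ne0$ be a measure with support $S$.

\textup{(i)} The function $M_\nu$ is nondecreasing and right-continuous, and it equals $|\nu|$ for $\rho\ge r(S)$. The supremum defining it is attained by a nonempty compact subset of $S$.

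\textup{(ii)} Let $b$ on $S$ and $b_0$ on $\R^N$ be bounded Borel functions with $\{b>t\}^\sharp\subset\{b_0\ge t\}$ for all $t$. Then $\int b\,d\nu\le\int b_0\,d\nu^\sharp$. More generally, if $F$ attains $M_\nu(\rho)$, then
\[
\int_Fb\,d\nu\le\int_{\Bb_\rho}b_0\,d\nu^\sharp .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:measure}}]
The nonempty compact subsets of $S$ form a compact space for the Hausdorff distance. On this space $r$ is continuous and $F\mapsto\nu(F)$ is upper semicontinuous. This proves (i).

In (ii) we have $\nu(F)=\nu^\sharp(\Bb_\rho)$, so we may add a constant and assume $b,b_0\ge0$. Every bounded Borel set $E$ satisfies $\nu(E)\le\nu^\sharp(E^\sharp)$. Hence
\[
\nu(F\cap\{b>t\})\le\nu^\sharp(\Bb_\rho\cap\{b_0\ge t\}),
\]
and we integrate over $t>0$. The first assertion is the case $F=S$, $\rho=r(S)$.
\end{proof}

The next statement takes the place of the Riesz rearrangement inequality. It holds level by level.

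\begin{proposition}\label{prop:conv}
\textup{(i)} For nonempty bounded Borel sets $A,F$ and $t>0$,
\[
\{\one_A*\one_F\ge t\}^\sharp\subset\{\one_{A^\sharp}*\one_{F^\sharp}\ge t\}.
\]

\textup{(ii)} Let $G\ge0$ be a Borel function whose sets $\{G>t\}$, $t>0$, are bounded. For every measure $\nu$ and every compact set $F$ with $r(F)\le\rho$,
\[
\int G*\one_F\,d\nu\le\int G^\sharp*\one_{B_\rho}\,d\nu^\sharp .
\]
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:conv}}]
In (i) we may replace $A$ and $F$ by their closed convex hulls, and assume that the compact set $E=\{\one_A*\one_F\ge t\}$ is nonempty. Let $(U_i)$ be a sequence in $O(N)$ which is equidistributed for the Haar measure. For a compact set $X$ put $X_n=n^{-1}\sum_{i\le n}U_iX$. The functions
\[
h_{X_n}(\omega)=\frac1n\sum_{i\le n}h_X(U_i^{-1}\omega)
\]
are uniformly Lipschitz and converge pointwise to $r(X)$, so they converge uniformly.

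Fix a unit vector $\omega$. Choose $x_i\in E$ maximizing $U_ix\cdot\omega$, and put $y_n=n^{-1}\sum_{i\le n}U_ix_i$. Then $y_n\cdot\omega\to r(E)$. Each set $C_i=F\cap(x_i-A)$ has volume at least $t$, and
\[
\frac1n\sum_{i\le n}U_iC_i\subset F_n\cap(y_n-A_n).
\]
By \eqref{eq:BM}, for every $\eps>0$ and all large $n$,
\[
\one_{B_{r(A)+\eps}}*\one_{B_{r(F)+\eps}}(y_n)\ge t .
\]
This convolution is continuous and radially decreasing, and $\liminf|y_n|\ge r(E)$. It is therefore at least $t$ on $E^\sharp$. Letting $\eps\downarrow0$ proves (i).

For $G=\one_A$, assertion (ii) follows from (i) and Lemma~\ref{lem:measure}(ii). The general case follows because $G=\int_0^\infty\one_{\{G>t\}}\,dt$ and $\int_0^\infty\one_{\{G>t\}^\sharp}\,dt\le G^\sharp$.
\end{proof}

\section{Radial supersolutions}

We approximate $\cL$ by the bounded operators
\[
\cL_k\phi=j_k*\phi-\|j_k\|_1\phi,\qquad
j_k=\min\{j,k\}+\frac{2(N+2)\kappa}{|B_1|}\,k^{N+2}\one_{B_{1/k}} .
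\]
Each $j_k$ is integrable and radially decreasing, so $j_k^\sharp=j_k$ almost everywhere. If $\phi\in C^2(\R^N)$ is constant outside a compact set, Taylor's formula shows that $\cL_k\phi\to\cL\phi$ uniformly.

In Sections~3 and~4, $g\ge0$ is a bounded, upper semicontinuous, radially decreasing function on $\Bb_R$, and $g(\rho)=g(0)$ for $\rho<0$. For $\eps\ge0$ and $|x|\le R+\eps$ put
\[
\cB_\eps w(x)=\cL w(x)+J^\sharp*w(x)+\tau(|x|+\eps)|\nabla w(x)|+a^\sharp(|x|-\eps)w(x)+g(|x|-\eps).
\]
We write $\cB_\eps^k$ when $\cL$ is replaced by $\cL_k$. If $w$ is radially decreasing, then $\cB_0w=\cA^\sharp w+g$.

Let $w\ge0$ be of class $C^2$ and constant outside a compact set. Since $\tau$, $a^\sharp$ and $g$ are upper semicontinuous, so is $(x,\eps)\mapsto\cB_\eps w(x)$. Hence, for every closed set $Z$ containing the origin,
\begin{equation}\label{eq:usc}
\limsup_{\eps\downarrow0}\ \max_{Z\cap\Bb_{R+\eps}}\cB_\eps w\le\max_{Z\cap\Bb_R}\cB_0w .
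\end{equation}

\begin{lemma}\label{lem:monotone}
Let $\phi\in\cT$ satisfy $\cA^\sharp\phi+g\le-c$ in $\Bb_R$, with $c>0$, and let $\overline\phi$ be its average over $O(N)$. For every $\delta>0$ there is a radially decreasing $w\in\cT$ such that $w\le\overline\phi+\delta$ and $\cA^\sharp w+g\le-c/2$ in $\Bb_R$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:monotone}}]
The operator $\cA^\sharp$ commutes with $O(N)$, so we may assume $\phi=\overline\phi$. On $Z=\{x\cdot\nabla\phi\le0\}$ one has $\cB_0\phi=\cA^\sharp\phi+g$. By \eqref{eq:usc}, $\cB_\eps\phi\le-c/2$ on $Z\cap\Bb_{R+\eps}$ for all small $\eps>0$.

The function $W(x)=\min_{|y|\le|x|}\phi(y)$ is Lipschitz and radially decreasing, and $W\le\phi$. Let $x\in B_{R+\eps}$ be a point of differentiability of $W$. If $W(x)=\phi(x)$, put $y=x$; then $y\in Z$ and $\nabla W(x)=\nabla\phi(y)$. Otherwise the minimum is attained at a point $y$ with $|y|<|x|$. Then $\nabla\phi(y)=0$, so $y\in Z$. Also $\nabla W(x)=0$, because $W$ is constant between the radii $|y|$ and $|x|$.

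In both cases $W(x)=\phi(y)$, and for $G=j_k+J^\sharp$,
\[
G*W(x)\le G*W(y)\le G*\phi(y).
\]
Since $a^\sharp$ and $g$ are nonincreasing, we obtain
\[
\cB^k_\eps W(x)\le\cB^k_\eps\phi(y)\le-c/2+\|\cL_k\phi-\cL\phi\|_\infty .
\]

Let $w=\eta*W$, where $\eta$ is a radially decreasing mollifier supported in $B_\eps$. Then $w\in\cT$ is radially decreasing, and $w\le\phi+\delta$ if $\eps$ is small. We have $|\nabla w|\le\eta*|\nabla W|$. When $|x'-x|<\eps$, the coefficients of $\cB_\eps$ at $x'$ dominate those of $\cB_0$ at $x$. Thus $\cB_0^kw\le\eta*\cB^k_\eps W$ in $\Bb_R$, and we let $k\to\infty$.
\end{proof}

Taking $g=0$ and the potential $a+\lambda$, we find for each $\lambda<\Lambda$ a radially decreasing $w\in\cT$ with
\begin{equation}\label{eq:radial}
\cL w+J^\sharp*w+\tau|\nabla w|+(a^\sharp+\lambda)w<0\qquad\hbox{in }\Bb_R .
\end{equation}
It follows that $\Lambda$ is finite. Indeed, constant test functions show $\Lambda>-\infty$. For the upper bound, fix $0\le\zeta\in C_c^\infty(B_R)$ equal to $1$ on $B_{R/2}$. Since $\cL\zeta\ge0$ outside $B_R$,
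\[
(\lambda-\|a^\sharp\|_\infty)\int\zeta w\le-\int w\,\cL\zeta\le\|\cL\zeta\|_\infty\int_{B_R}w\le2^N\|\cL\zeta\|_\infty\int\zeta w .
\]

\begin{lemma}\label{lem:concave}
Let $\Phi\in C^2((0,\infty)^n)$ be positive, concave and homogeneous of degree one, and let $\phi_1,\dots,\phi_n\in\cT$. Put $\psi=\Phi(\phi_1,\dots,\phi_n)$ and $\alpha_i=\partial_i\Phi(\phi_1,\dots,\phi_n)$. Then $\psi\in\cT$ and
\[
\alpha_i\ge0,\qquad\sum_i\alpha_i\ge\Phi(1,\dots,1),\qquad
\cA^\sharp\psi\le\sum_i\alpha_i\,\cA^\sharp\phi_i .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:concave}}]
Fix $x$. Concavity and homogeneity give $0<\Phi(s)\le\sum_i\alpha_i(x)s_i$ for all $s$, with equality at $s=(\phi_i(x))$. This proves the first two inequalities. It also shows that $\sum_i\alpha_i(x)\phi_i$ touches $\psi$ from above at $x$, which gives the third.
\end{proof}

\section{Symmetrization of the adjoint inequality}

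Define $R_*\le R$ by $|B_{R_*}|=|\Ob|$, and put
\[
D(w)=j_0\int_{B_R\setminus B_{R_*}}w\,dx\ge0 .
\]
This term is needed only for the stability estimate.

\begin{proposition}\label{prop:adjoint}
Let $\mu$ and $\sigma$ be measures on $\Ob$. Assume that
\begin{equation}\label{eq:adjoint}
\int H\,d\mu+\int\psi\,d\sigma\ge0
\end{equation}
whenever $0\le\psi\in C_c^\infty(\R^N)$, $H\in C(\Ob)$ and $H\ge\cA\psi$ in $\Ob$. Then every radially decreasing $w\in\cT$ satisfies
\[
\int g\,d\mu^\sharp\le\int w\,d\sigma^\sharp+|\mu|\Big(\max_{\Bb_R}(\cA^\sharp w+g)-D(w)\Big).
\]
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:adjoint}}]
We may assume $\mu\ne0$. Multiply $w$ by a radially decreasing cutoff equal to $1$ on $B_{R+1}$. This does not change $w$ on $\Bb_R$ and does not increase $\cA^\sharp w$ there. We may thus work with a compactly supported $w\ge0$.

Fix $\eps>0$ and an even mollifier $\eta\in C_c^\infty(B_\eps)$. Put
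\[
n=\eta*\mu,\qquad M=M_n,\qquad\Omega_\eps=\Ob+B_\eps,\qquad
\widehat a(y)=\sup_{\Ob\cap(y+B_\eps)}a\quad(y\in\Omega_\eps).
\]
We identify the smooth function $n$ with the measure $n\,dx$. Its support lies in $\Omega_\eps$, and that of $n^\sharp$ lies in $\Bb_{R+\eps}$. Let $\rho>0$ be a point of differentiability of $M$, and let $F\subset\supp n$ attain $M(\rho)$. We test \eqref{eq:adjoint} with an approximation of $\one_F$.

\smallskip
\noindent\emph{Step 1: the drift.}
Let $Q$ be the closed convex hull of $q(\Ob\cap(F+B_{2\eps}))$. By \eqref{eq:tau}, $r(Q)\le\tau(\rho+2\eps)$. For $h>0$ with $h\sup|q|<\eps$, put
\[
F_t=F-tQ,\qquad\chi_h=\frac1h\int_0^h\one_{F_t}\,dt,\qquad\psi=\eta*\chi_h .
\]
Let $\xi\in Q$ and $s>0$. Since $Q$ is convex, $F_{t+s}=F_t-sQ$. Hence $\one_{F_t}(y+s\xi)\le\one_{F_{t+s}}(y)$, and
\[
\psi(x+s\xi)-\psi(x)\le\frac1h\Big(\int_h^{h+s}-\int_0^s\Big)\eta*\one_{F_t}(x)\,dt .
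\]
The compact sets $F_{t+s}+s\xi$ decrease to $F_t$ as $s\downarrow0$, so $t\mapsto\one_{F_t}$ is right-continuous in $L^1$. Divide by $s$, let $s\downarrow0$ and take $\xi=q(x)$. This gives
\[
q\cdot\nabla\psi\le h^{-1}\eta*(\one_{F_h}-\one_F)
\]
in $\Ob\cap(F+B_{2\eps})$. Both sides vanish on the rest of $\Ob$. Moreover $a\psi\le\eta*(\widehat a\chi_h)$ in $\Ob$. We may therefore apply \eqref{eq:adjoint} with
\[
H=\cL\psi+J*\psi+\eta*\big(h^{-1}(\one_{F_h}-\one_F)+\widehat a\chi_h\big).
\]
Moving $\eta$ onto the measures yields
\[
0\le\int\chi_h\big(\cL n+\widehat an+\eta*\sigma\big)\,dx+\int J*\chi_h\,dn+\frac{n(F_h)-n(F)}h .
\]
Now $n(F)=M(\rho)$, while $r(F_h)\le\rho+h\tau(\rho+2\eps)$. Also $\int_F\eta*\sigma\le\sigma^\sharp(\Bb_\rho)$, because $r$ is invariant under translations. Letting $h\downarrow0$, we obtain
\begin{equation}\label{eq:step1}
0\le\int_F\cL n\,dx+\int J*\one_F\,dn+\int_F\widehat a\,dn+\tau(\rho+2\eps)M'(\rho)+\sigma^\sharp(\Bb_\rho).
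\end{equation}

\smallskip
\noindent\emph{Step 2: the potential and the jumps.}
We have $\{\widehat a>t\}\subset\{a\ge t\}+B_\eps$. Lemma~\ref{lem:measure}(ii) and Proposition~\ref{prop:conv}(ii) give
\[
\int_F\widehat a\,dn\le\int_{\Bb_\rho}a^\sharp(|x|-2\eps)\,dn^\sharp,\qquad
\int J*\one_F\,dn\le\int J^\sharp*\one_{B_\rho}\,dn^\sharp .
\]

Write $j_k=\int_0^\infty\one_{A_t}\,dt$, where $A_t=\{j_k>t\}$, and apply Proposition~\ref{prop:conv}(ii) to each ball $A_t$. There is a gain when $t<j(2R+\eps)\le k$. In that case $A_t\supset\Bb_{2R+\eps}$, and
\[
\int\one_{A_t}*\one_F\,dn\le|\mu|\,|\Omega_\eps|,\qquad
\int\one_{A_t}*\one_{B_\rho}\,dn^\sharp\ge|\mu|\,|B_{\min\{\rho,R\}}| .
\]
The loss terms agree exactly, since $n(F)=n^\sharp(\Bb_\rho)$. Thus, for large $k$,
\[
\int_F\cL n\,dx\le\int\cL_k\one_{\Bb_\rho}\,dn^\sharp-|\mu|\,d_\eps(\rho)+\delta_k,
\]
where
\[
d_\eps(\rho)=j(2R+\eps)\big(|B_{\min\{\rho,R\}}|-|\Omega_\eps|\big)_+,\qquad
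\delta_k=|\Omega_\eps|\,\|\cL n-\cL_kn\|_\infty .
\]
The error $\delta_k$ tends to zero and does not depend on $\rho$.

\smallskip
\noindent\emph{Step 3: integration in $\rho$.}
Insert these bounds in \eqref{eq:step1}. For almost every $\rho>0$,
\[
|\mu|\,d_\eps(\rho)\le\int\big(\cL_k+J^\sharp*{}+a^\sharp(|x|-2\eps)\big)\one_{\Bb_\rho}\,dn^\sharp
+\tau(\rho+2\eps)M'(\rho)+\sigma^\sharp(\Bb_\rho)+\delta_k .
\]
The set $F$ no longer appears. Multiply by $|w'(\rho)|$ and integrate, using $w=\int_0^\infty\one_{\Bb_\rho}|w'(\rho)|\,d\rho$ and $M'(\rho)\,d\rho\le dM(\rho)$. Letting $k\to\infty$ gives
\[
\int g(|x|-2\eps)\,dn^\sharp+|\mu|\int_0^\infty d_\eps|w'|\,d\rho
\le\int\cB_{2\eps}w\,dn^\sharp+\int w\,d\sigma^\sharp .
\]
Since $M_\mu(\rho)\le M(\rho+\eps)$, the first term is at least $\int g\,d\mu^\sharp$. As $\eps\downarrow0$, $|\Omega_\eps|$ decreases to $|\Ob|$, so $\int_0^\infty d_\eps|w'|\,d\rho\to D(w)$. The conclusion follows from \eqref{eq:usc} with $Z=\R^N$.
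\end{proof}

By duality, a radial supersolution in the ball now produces a supersolution in $\Omega$.

\begin{proposition}\label{prop:transplant}
Let $f\prec g$, and let $w\in\cT$ be radially decreasing with $\cA^\sharp w+g<D(w)$ in $\Bb_R$. For every measure $\sigma$ on $\Ob$ and every $m>\int w\,d\sigma^\sharp$, there is $\phi\in\cT$ such that
\[
\cA\phi+f<0\ \hbox{ in }\Ob,\qquad\int\phi\,d\sigma<m .
\]
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:transplant}}]
Consider the nonempty convex set
\[
\mathcal C=\Big\{(H,t)\in C(\Ob)\times\R:\ \exists\phi\in\cT,\ H\ge\cA\phi+f,\ t\ge\int\phi\,d\sigma-m\Big\}.
\]
If the assertion fails, $\mathcal C$ does not meet the open cone $\{H<0,\ t<0\}$. The Hahn--Banach theorem then provides a measure $\mu$ on $\Ob$ and a number $\theta\ge0$, not both zero, with $\int H\,d\mu+\theta t\ge0$ on $\mathcal C$.

Take first $\phi=1+s\psi$ and let $s\to\infty$. This shows that $\mu$ and $\theta\sigma$ satisfy \eqref{eq:adjoint}. Take next $\phi\equiv s$ and let $s\downarrow0$. Since $f$ is a decreasing limit of continuous functions, we get $\theta m\le\int f\,d\mu$. By $f\prec g$ and Proposition~\ref{prop:adjoint},
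\[
\theta\Big(m-\int w\,d\sigma^\sharp\Big)+|\mu|\Big(D(w)-\max_{\Bb_R}(\cA^\sharp w+g)\Big)\le0 .
\]
Both parentheses are positive, so $\theta=|\mu|=0$. This is a contradiction.
\end{proof}

\section{The isoperimetric inequality and the comparison theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\textup{(i)}}]
Let $\lambda<\Lambda$ and let $w$ satisfy \eqref{eq:radial}. Apply Proposition~\ref{prop:transplant} to the potential $a+\lambda$, with $f=g=0$ and $\sigma=0$. It gives $\phi\in\cT$ with $\cA\phi+\lambda\phi<0$ in $\Ob$. Hence $\Lb(\cA,\Omega)\ge\lambda$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\textup{(ii)}}]
We may assume $R_*<R$. Put $\ell=(R-R_*)/2$ and $S=B_R\setminus\Bb_{R-\ell}$, and let $\Lambda-1<\lambda<\Lambda$. The constants below depend only on $R$ and $\cA^\sharp$. We claim that the function in \eqref{eq:radial} can be chosen so that
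\begin{equation}\label{eq:harnack}
\int_Sw\ge c\,\ell^\gamma w(0).
\end{equation}
In the dispersal case, \eqref{eq:radial} gives $\tau|\nabla w|\le Cw$. Hence $w(R)\ge c\,w(0)$, and \eqref{eq:harnack} holds with $\gamma=1$.

In the other case we first truncate $w$ near the origin. Let $\chi_0\in C_c^\infty(\R^N)$ be radially decreasing, with $\chi_0(0)=1$ and $\Delta\chi_0(0)<0$, and put $\chi(x)=1+\chi_0(kx)$. Since $\kappa>0$ or $j\notin L^1$, $\cL\chi(0)\to-\infty$ as $k\to\infty$. We can thus fix $k$ and $\delta\in(0,R/2)$ with $\cA^\sharp\chi+\Lambda\chi<0$ in $\Bb_\delta$.

Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(s)=s$ on $[0,1]$ and $\Theta\le2$. Put
\[
\Phi(s,t)=t\,\Theta(s/t),\qquad\widetilde w=\Phi\big(w,w(\delta)\chi\big).
\]
The function $\widetilde w$ is radially decreasing, and it satisfies \eqref{eq:radial} in $\Bb_\delta$ by Lemma~\ref{lem:concave}. Also $\widetilde w\le w$, with equality outside $B_\delta$, so it satisfies \eqref{eq:radial} in the rest of $\Bb_R$. Replacing $w$ by $\widetilde w$, we may assume $w(0)\le4w(\delta)$.

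Choose $\zeta\in C_c^\infty(S)$ with $0\le\zeta\le1$, $\int\zeta\ge c\ell$ and $\|\zeta\|_{C^2}\le C\ell^{-2}$. Then $\cL\zeta\ge0$ outside $S$, $\cL\zeta\ge j_0\int\zeta$ in $B_\delta$, and $\cL\zeta\ge-C\ell^{-2}$ in $S$. Since $\cL w\le Cw$ in $B_R$,
\[
c\,\ell\,w(\delta)-C\ell^{-2}\int_Sw\le\int w\,\cL\zeta=\int\zeta\,\cL w\le C\int_Sw .
\]
This proves \eqref{eq:harnack} with $\gamma=3$.

By \eqref{eq:harnack}, $D(w)\ge cj_0\ell^\gamma w(0)$. Hence
\[
\cA^\sharp w+(\lambda+cj_0\ell^\gamma)w<D(w)\qquad\hbox{in }\Bb_R ,
\]
and Proposition~\ref{prop:transplant} gives $\Lb(\cA,\Omega)\ge\lambda+cj_0\ell^\gamma$. Let $\lambda\uparrow\Lambda$ and note that $|B_R|-|\Ob|\le C\ell$. If $\Lb(\cA,\Omega)=\Lambda$, then $|\Ob|=|B_R|$ and $r(\Ob)\le R$. The equality case of Urysohn's inequality shows that $\Ob$ is a ball of radius $R$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}\textup{(iii)}}]
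Put $G=j+J^\sharp$ and $b=a^\sharp-\|j\|_1$. For $0<\delta<R/2$, let $0\le\tau_\delta\le\tau$ be any profile equal to $\tau$ on $[\delta,R]$, and put
\[
\cA_\delta\phi=G*\phi-\tau_\delta\,e\cdot\nabla\phi+b\phi .
\]
We may choose $\tau_\delta\equiv\tau$, or choose it so that the drift is smooth. By part (i), $\Lp(\cA_\delta,B_R)\ge\Lambda$. It is therefore enough to show that a given $\lambda>\Lambda$ is not admissible for $\Lp(\cA_\delta,B_R)$ when $\delta$ is small.

Suppose that $\phi\in C^1(B_R)$ is a positive supersolution at the level $\lambda$. After averaging, $\phi$ is radial. Put $W(x)=\min_{|y|\le|x|}\phi(y)$ in $B_R$ and $W=0$ outside. As in Lemma~\ref{lem:monotone},
\[
G*W+\tau_\delta|\nabla W|+(b+\lambda)W\le0\qquad\hbox{a.e. in }B_R .
\]
In particular $G*W\le CW$ in $B_R$, with $C=\|b+\lambda\|_\infty$.

Let $\theta=(R+\delta)/(R-\delta)$ and $V(x)=W(\delta+|x|/\theta)$. For $0<|x|<R+\delta$ put $x'=x/\theta+\delta e(x)$, so that $\delta<|x'|<R$ and $V(x)=W(x')$. We have $G(\theta z)\le G(z)$ and $V(\theta y)\le W(y+\delta e(x))$ for all $y,z$. Hence $G*V(x)\le\theta^NG*W(x')$, and
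\[
G*V+\tau|\nabla V|+\big(b(x')+\lambda-C(\theta^N-1)\big)V\le0\qquad\hbox{a.e. in }B_{R+\delta}.
\]
Here $|x'-x|=O(\delta)$ and $b$ is continuous. Mollify $V$ at a scale smaller than $\delta$ and add a small positive constant. The result belongs to $\cT$ and shows that $\Lambda\ge\lambda-o(1)$ as $\delta\downarrow0$, with an error independent of $\phi$ and $\tau_\delta$. This is impossible for small $\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:talenti}}]
Let $\cS$ be the family whose infimum is $v$. Let $\cS_0$ consist of its radially decreasing members which satisfy the inequality strictly. Since $\Lambda>0$, there is $\phi_0\in\cT$ with $\cA^\sharp\phi_0\le-1$ in $\Bb_R$, so $\cS$ is nonempty.

If $\phi_1,\dots,\phi_n\in\cS$, then $(n^{-1}\sum_i\phi_i^{-k})^{-1/k}\in\cS$ by Lemma~\ref{lem:concave}. These means converge uniformly to $\min_i\phi_i$ as $k\to\infty$. By Lindel\"of's theorem, $v$ is the infimum of countably many members of $\cS$. Therefore $\int v\,d\nu=\inf_{\phi\in\cS}\int\phi\,d\nu$ for every measure $\nu$ on $\Bb_R$. If $\nu$ is rotation invariant, Lemma~\ref{lem:monotone} applied to $\phi+\delta\phi_0$ gives
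\begin{equation}\label{eq:perron}
\int v\,d\nu=\inf_{w\in\cS_0}\int w\,d\nu .
\end{equation}
The function $v$ is radial. Taking uniform measures on spheres in \eqref{eq:perron}, we see that $v=\inf\cS_0$ on $\Bb_R$. Thus $v$ is radially decreasing.

Let $\sigma$ be a measure on $\Ob$. Proposition~\ref{prop:transplant} shows that the family defining $u$ is nonempty, and that $\int u\,d\sigma\le\int w\,d\sigma^\sharp$ for every $w\in\cS_0$. By \eqref{eq:perron}, $u\prec v$.

For $\sigma=\delta_x$ one has $\sigma^\sharp=\delta_0$, which gives $u(x)\le v(0)$. For $\sigma=\one_E\,dx$, Urysohn's inequality gives $M_\sigma(\rho)\le|B_\rho\cap E^*|$, and hence $\int v\,d\sigma^\sharp\le\int_{E^*}v$. The $L^p$ estimates follow from the majorization inequality of Hardy, Littlewood and P\'olya.
\end{proof}

\section{Large drifts and optimality of the mean width}

Both parts of Theorem~\ref{thm:optimal} use the following lower bound for the radial problem.

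\begin{lemma}\label{lem:large}
Let $w\in\cT$ be radially decreasing, with $w=1$ on $\Bb_\rho$ and $|\nabla w|<\beta w$ on $\Bb_R$. For all large $\tau$ and every bounded potential $b\le-\tau\beta\one_{\{|x|>\rho\}}$,
\[
\Lb(\cL-\tau e\cdot\nabla+b,B_R)\ge-\max_{\Bb_\rho}\cL w .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:large}}]
Use $w$ as a test function. On $\Bb_\rho$ its gradient vanishes and $b\le0$. On the rest of $\Bb_R$, the term $\tau(|\nabla w|-\beta w)$ tends to $-\infty$ uniformly.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:optimal}\textup{(i)}}]
Subtract $\tau$ from both potentials. Put
\[
I=\int_{B_R}j(z)\exp(-|z|)\,dz>0,\qquad d(x)=\dist(x,\eps K),
\]
and take $\eps$ so small that $\eps K$ and $\Bb_{\eps\rho}$ lie in $B_R$.

\smallskip
\noindent\emph{Step 1: the radial problem.}
Approximate $\exp(-(|x|-\eps\rho)_+)\one_{B_R}$ by a radially decreasing $w\in\cT$ such that $w=1$ on $\Bb_{\eps\rho}$, $|\nabla w|<w$ on $\Bb_R$ and $\int jw\le I\exp(\eps\rho)+\eps^2$. The function $j*w$ is largest at the origin. By Lemma~\ref{lem:large}, for large $\tau$ the radial eigenvalue is at least
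\begin{equation}\label{eq:lowerball}
\|j\|_1-I\exp(\eps\rho)-\eps^2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the drift toward $\eps K$.}
Let $q=0$ on $\eps K$. Elsewhere let $q(x)$ have length $\tau$ and point to a nearest point $p(x)\in\eps K$, chosen in a Borel way. Then $q$ is constant on the segment $[x,p(x))$.

Let $\phi$ be a positive supersolution at the level $\lambda=\|j\|_1-c$, and let $p_0$ minimize $\phi$ on $\eps K$. The inequality at $p_0$ reads
\[
c\,\phi(p_0)\ge\int_{B_R}j(x-p_0)\phi(x)\,dx ,
\]
so $c>0$. Along $[x,p(x))$, the derivative of $\phi$ with respect to arc length is at most $(1+c/\tau)\phi$. Hence $\phi(x)\ge\phi(p_0)\exp(-(1+c/\tau)d(x))$, and
\[
c\exp(2Rc/\tau)\ge I_\eps:=\inf_{p\in\eps K}\int_{B_R-p}j(z)\exp(-d(z+p))\,dz .
\]
Consequently the upper limit of $\Lp$ as $\tau\to\infty$ is at most $\|j\|_1-I_\eps$.

\smallskip
\noindent\emph{Step 3: expansion in $\eps$.}
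Let $p\in\eps K$ and $z\ne0$, and choose $y\in\eps K-p$ maximizing $y\cdot e(z)$. Then $|y|\le C\eps$ and
\[
d(z+p)\le|z-y|\le|z|-h_{\eps K-p}(e(z))+C\eps\min\{1,\eps/|z|\}.
\]
The spherical mean of $h_{\eps K-p}$ is $\eps r(K)$. The sets $(B_R-p)\setminus B_R$ and $B_R\setminus(B_R-p)$ have the same volume, of order at most $\eps$. Since $j$ is continuous at $R$, it follows that $\int_{B_R-p}j(z)\exp(-|z|)\,dz=I+o(\eps)$. Using $\exp t\ge1+t$ and dominated convergence, we obtain
\[
I_\eps\ge(1+\eps r(K))I-o(\eps).
\]
As $r(K)>\rho$, this exceeds $I\exp(\eps\rho)+\eps^2$ for small $\eps$. Comparison with \eqref{eq:lowerball} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:optimal}\textup{(ii)}}]
Put $T(s)=\int_{|z|>s}j$. Since $j>0$ near the origin, we can fix $\rho\in(0,R/4)$ and numbers with $T(R)<\lambda_1<\lambda_2<T(4\rho)$.

\smallskip
\noindent\emph{Step 1: the radial problem.}
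Let $w\in\cT$ be radially decreasing, equal to $1$ on $B_{2\rho}$ and to a small constant outside $B_{3\rho}$. If this constant is small enough, $\cL w\le-\lambda_2$ on $\Bb_\rho$. Fix $\beta>\max|\nabla w|/w$. By Lemma~\ref{lem:large},
\[
\Lb(\cL-\tau e\cdot\nabla+a^*,B_R)\ge\lambda_2
\]
for large $\tau$, whenever
\begin{equation}\label{eq:b}
a=-\tau b,\qquad0\le b\le\beta,\qquad|B_R\cap\{b<\beta\}|<|B_\rho| .
\end{equation}

\smallskip
\noindent\emph{Step 2: a corrugated function.}
Approximating $\one_{B_R}$, choose $R_1<R$ and a smooth radial function $U\ge0$ with support $\Bb_{R_1}$ such that
\[
U(0)=1,\qquad U'<0\hbox{ on }(0,R_1),\qquad-\cL U(0)<\lambda_1,\qquad|B_R\setminus B_{R_1}|<|B_\rho|/4 .
\]
Choose $\chi\in C_c^\infty((0,R_1))$ with $0\le\chi\le1$, such that $\chi(|x|)=1$ on an open annulus $S$ with $|B_R\setminus S|<|B_\rho|/2$. With $\omega_1=x_1/|x|$ and $m>0$, put
\[
z(x)=U(x)\Big(1+\frac mk\chi(|x|)\sin(k\omega_1)\Big).
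\]
For fixed $m$, the function $z$ and its radial derivative converge uniformly to $U$ and $U'$ as $k\to\infty$. Moreover $z=U$ off the support of $\chi$. Thus, for large $k$, we have $0<z\le2U$ in $B_{R_1}$, $\nabla z\ne0$ in $B_{R_1}\setminus\{0\}$, and $-\cL z(0)<\lambda_1$.

Let $O=\{|\nabla z|>2\beta z\}$. Computing the tangential part of $\nabla z$, we see that the points of $S\setminus O$ satisfy
\[
|\cos(k\omega_1)|\sqrt{1-\omega_1^2}\le4\beta R/m .
\]
Since $N\ge2$, the distribution of $\omega_1$ on the sphere is absolutely continuous, so $k\omega_1$ becomes equidistributed modulo $2\pi$ as $k\to\infty$. Taking first $m$ and then $k$ large, we get $|B_R\setminus O|<|B_\rho|$. Hence there is $b\in C_c^\infty(O)$ satisfying \eqref{eq:b}.

\smallskip
\noindent\emph{Step 3: a subsolution.}
Let $s=\min_{\supp b}|\nabla z|>0$ and put
\[
\xi=\frac{\nabla z}{\sqrt{s^2+|\nabla z|^2}},\qquad q=\tau\xi,\qquad a=-\tau b .
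\]
These coefficients are smooth and $|q|\le\tau$. On $\supp b$ one has $\xi\cdot\nabla z\ge|\nabla z|/\sqrt2>\beta z$. Hence $P=\xi\cdot\nabla z-bz$ is positive in $B_{R_1}\setminus\{0\}$.

The continuous function $\cL z+\lambda_1z$ is positive at the origin. It is also positive on $\partial B_{R_1}$, because $z$ attains its minimum there and $j>0$ near the origin. By compactness, for all large $\tau$,
\[
\cL z+q\cdot\nabla z+(a+\lambda_1)z=\cL z+\lambda_1z+\tau P>0\qquad\hbox{in }\Bb_{R_1}.
\]
If a positive supersolution existed in $B_R$ at the level $\lambda_1$, a multiple of it would touch $z$ from above at a point of $B_{R_1}$. This contradicts the last inequality. Therefore $\Lp(\cL+q\cdot\nabla+a,B_R)\le\lambda_1<\lambda_2$.
\end{proof}

\end{document}
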